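\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\pitilde}{\widetilde{\pi}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Perkins' Series of Arbitrary Order over Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellarin and Perkins expressed the series $\sum_{a\in\FF_q[\theta]}a(t_1)\cdots a(t_s)/(z-a)$ through Anderson generating functions and certain polynomials in the Carlitz exponential. Hu, Yau and Yu recently computed these polynomials for Drinfeld modules of rank one. We prove a closed identity for poles of any order $n$, any $\FF_q$-lattice, and any linear maps of polynomial growth in the numerator. It covers Drinfeld modules of every rank over every curve. For the Carlitz module we find, for all $n$, $s$ and $q$, the exact degrees of the Laurent polynomials that appear and the exact order of vanishing of the series at infinity. The latter solves a problem of Pellarin.
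\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be the field with $q=p^h$ elements, let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $\CC_\infty$ be the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$. We write $A(d)$ for the set of polynomials of degree less than $d$, and $A^+(d)$ for the monic ones of degree $d$. The Tate algebra $\TT_s$ over $\CC_\infty$ in $t_1,\dots,t_s$ carries the Gauss norm and the automorphism $\tau$ which raises coefficients to the $q$-th power. We put $\Sigma=\{1,\dots,s\}$. The sum of the base $q$ digits of $N$ is $\ell(N)$, and $[y^N]$ extracts the coefficient of $y^N$.

Our subject is the family of \emph{Perkins' series}
\[\psi_{n,s}(z):=\sum_{a\in A}\frac{a(t_1)\cdots a(t_s)}{(z-a)^n},\qquad n\geq1,\ s\geq 0.\]
Let $\exp_C(z)=\sum_{j\geq0}z^{q^j}/d_j$ be the Carlitz exponential, with kernel $\pitilde A$. Put $e_C(z)=\exp_C(\pitilde z)$, $f_t(z)=\sum_{j\geq0}e_C(z\theta^{-j-1})t^j$ and $\omega(t)=f_t(1)$. Then $\omega$ is a unit of $\TT_1$, and $f_t(a)=a(t)\omega(t)$ for $a\in A$. Extending formulas of Perkins \cite{PER} for $s\leq2(q-1)$, Pellarin and Perkins \cite[Theorem 2]{PP} proved that
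\begin{equation}\label{PPid}
\pitilde^{-1}\omega(t_1)\cdots\omega(t_s)\,e_C\,\psi_{1,s}=\prod_{i\in\Sigma}f_{t_i}+e_C\sum_{I\subsetneq\Sigma}g_I(e_C)\prod_{i\in I}f_{t_i}
\end{equation}
for some polynomials $g_I\in K(t_1,\dots,t_s)[X]$ of degree at most $(s-|I|)/q$.

The strongest sequel that we know is due to Hu, Yau and Yu \cite{HYY}. They extended \eqref{PPid} to Drinfeld modules of rank one over any curve, computed the $g_I$ in a basis built from the shtuka function, and decided which coefficients vanish. In particular, the $g_I$ are all constant exactly when $s<2q$. Here we allow any rank, any order $n$ and unbounded numerators. In fact, no module structure on the lattice is needed.

\subsection{Main Functions}

A \emph{lattice} is an $\FF_q$-subspace $\Lambda\subset\CC_\infty$ such that $\Lambda_\rho:=\{\lambda\in\Lambda:|\lambda|\leq\rho\}$ is finite for every $\rho$. A sum over $\Lambda$ means the limit of the sums over $\Lambda_\rho$ as $\rho\to\infty$, and a prime excludes $\lambda=0$. Put
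\[e(z)=e_\Lambda(z):=z\sideset{}{'}\prod_{\lambda\in\Lambda}\Big(1-\frac z\lambda\Big)=\sum_{j\geq0}\alpha_jz^{q^j},\qquad C(N,M):=[y^N]\,e(y)^M.\]
The \emph{Goss polynomial} $G_n(X):=\sum_{M\geq0}C(n-1,M)X^{M+1}$ is monic of degree $n$, and $\sum_\lambda(z-\lambda)^{-n}=G_n(1/e(z))$.

Let $\mathcal B$ be a commutative ultrametric Banach algebra over $\CC_\infty$. We call an $\FF_q$-linear map $\chi:\Lambda\to\mathcal B$ \emph{moderate} if $\|\chi(\lambda)\|=O(|\lambda|^c)$ for some $c$. For such a map we define $F_\chi$ and $\beta_j(\chi)$, for all $j\in\ZZ$, by
\[F_\chi(z):=e(z)\sum_{\lambda\in\Lambda}\frac{\chi(\lambda)}{z-\lambda}=\sum_{j\geq0}\beta_j(\chi)z^{q^j},\qquad
\beta_j(\chi):=\sideset{}{'}\sum_{\lambda\in\Lambda}\frac{\chi(\lambda)}{\lambda^{q^j}}\quad(j<0).\]
Lemma \ref{limit} justifies these definitions.

Fix moderate maps $\chi_1,\dots,\chi_s$. For $J\subseteq\Sigma$ and $\bj=(j_i)\in\ZZ^J$, write
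\[F^J:=\prod_{i\in J}F_{\chi_i},\quad \beta_\bj:=\prod_{i\in J}\beta_{j_i}(\chi_i),\quad \bj^-:=\sum_{j_i<0}q^{j_i},\quad \bj^+:=\sum_{j_i\geq0}q^{j_i}.\]
Our two main objects are
\begin{align}
\Psi_n(z)&:=\sum_{\lambda\in\Lambda}\frac{\chi_1(\lambda)\cdots\chi_s(\lambda)}{(z-\lambda)^n},\notag\\
H_{n,J}(X)&:=\sum_{\bj\in\ZZ^J,\ \bj^-\in\ZZ}\beta_\bj\,[y^{\,n-1-\bj^+}]\,(X-e(y))^{\bj^--1}\ \in\mathcal B[X,X^{-1}].\label{defH}
\end{align}
The second sum is finite, by Lemma \ref{digits}.

The \emph{Carlitz case} is $\Lambda=\pitilde A$ with $\chi_i(\pitilde a)=a(t_i)\omega(t_i)$. There we have $\Psi_n(\pitilde z)=\pitilde^{-n}\omega(t_1)\cdots\omega(t_s)\psi_{n,s}(z)$. We check in \S\ref{AGF} that $F_{\chi_i}(\pitilde z)=f_{t_i}(z)$ and
\begin{equation}\label{carlitzbeta}
\beta_j(\chi_i)=\frac1{d_j(\theta^{q^j}-t_i)}\quad(j\geq0),\qquad \beta_j(\chi_i)=\prod_{j<k<0}(t_i-\theta^{q^k})\quad(j<0).
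\end{equation}

\subsection{Main Results}

\subsubsection{Functional identities over an arbitrary lattice}
The first result is proved in \S\ref{pfmain}.

\begin{Theorem}\label{main}
Let $\Lambda$ be any lattice and let $\chi_1,\dots,\chi_s$ be moderate. For all $n\geq1$, $J\subseteq\Sigma$ and $z\in\CC_\infty\setminus\Lambda$, the sums below converge, and
\begin{align}
\sum_{\lambda\in\Lambda}\frac{F^J(z-\lambda)}{(z-\lambda)^n}&=H_{n,J}(e(z)),\label{id1}\\
\Psi_n(z)&=\sum_{J\subseteq\Sigma}(-1)^{|J|}H_{n,J}(e(z))\,F^{\Sigma\setminus J}(z).\label{id2}
\end{align}
\end{Theorem}

In the Carlitz case with $n=1$, this is \eqref{PPid} with $g_I=(-1)^{s-|I|}H_{1,\Sigma\setminus I}$, and \eqref{defH} becomes the formula of \cite{HYY}. Summation over the tuples with $\bj^-\in\ZZ$ already appears there, as does approximation by finite subspaces.

An $A$-linear map from an $A$-lattice of finite rank to $\CC_\infty$ is moderate. By \eqref{step}, its function $F_\chi$ differs from Gekeler's quasi-periodic functions \cite{GekdR} by additive polynomials in $e$. Thus Theorem \ref{main} also gives the extension to products of $A$-linear maps proposed in \cite[\S1.2.1]{PP}.

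The rationality assertion in \eqref{PPid} persists in every rank. Let $\mathbf A$ be the ring of functions on a smooth projective geometrically connected curve over $\FF_q$ which are regular away from one closed point, embedded discretely in $\CC_\infty$. The next result is proved in \S\ref{AGF}.

\begin{Theorem}\label{drinfeld}
Let $\phi$ be a Drinfeld $\mathbf A$-module of any rank, with period lattice $\Lambda$. Let $R\subset\CC_\infty$ be a ring containing the coefficients of the $\phi_a$, $a\neq0$, and the inverses of their leading coefficients. Let $a_1,\dots,a_s,b\in\mathbf A$ with $|a_i|<|b|$, and put $\chi_i(\lambda)=e(a_i\lambda/b)$. Then
\[F_{\chi_i}(z)=e(a_iz/b),\qquad \sum_{j<0}\beta_j(\chi_i)\tau^j=\phi_{a_i}\phi_b^{-1}\]
in the skew field $\CC_\infty((\tau^{-1}))$. Moreover $H_{1,J}\in R[X]$ for $J\neq\emptyset$, and every $H_{n,J}$ has its coefficients in the fraction field of $R$.
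\end{Theorem}

The functions $e(a_iz/b)$ include the coefficients of the Anderson generating functions. The description of the $\beta_j$ is essentially due to Ferraro \cite{FER}.

\subsubsection{Exact degrees}
We call $\chi_1,\dots,\chi_s$ \emph{generic} if $\mathcal B=\TT_s$ and each $\chi_i$ is, up to a non-zero factor in $\TT_s$, a linear map $\Lambda\to\FF_q[t_i]$ with infinite image. The Carlitz case is generic. So are the maps $\sum_k a_k\lambda_k\mapsto a_{k_i}(t_i)$ on an $A$-lattice with basis $(\lambda_k)$. Every infinite lattice has generic maps.

For integers $r,N\geq0$, let $\mu_r(N)$ be the least integer $M\geq0$ such that
\begin{equation}\label{adm}
M+r\equiv N\pmod{q-1},\qquad \ell(p^iM)+p^ir\geq\ell(p^iN)\quad(0\leq i<h).
\end{equation}

\begin{Theorem}\label{degree}
Let $\chi_1,\dots,\chi_s$ be generic, and let $n\geq1$, $J\subseteq\Sigma$ and $r=|J|$.
\begin{enumerate}
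\item For $m\geq0$, the monomial $X^m$ occurs in $H_{n,J}$ if and only if
\[m\equiv r-n\pmod{q-1}\quad\text{and}\quad q(m+1)\leq r-\ell(n-1).\]
\item For $k\geq1$, the monomial $X^{-k}$ occurs in $H_{n,J}$ if and only if $X^k$ occurs in $G_{n-m}$ for some $m<n$ which is a sum of $r$ powers of $q$. Hence negative powers occur exactly when $n>r$, and the lowest is then $X^{r-n}$.
\item If $\Lambda=\pitilde A$ and $n>r$, the highest negative power is $X^{-1-\mu_r(n-1)}$.
\end{enumerate}
\end{Theorem}

Here and below, powers of $q$ have non-negative exponents unless we say otherwise. Put $r'=r-\ell(n-1)$ and $D=r'-1-(q-1)\lceil r'/q\rceil$. If $D\geq0$, then $H_{n,J}$ has degree $D$, whatever the lattice. If $D<0$ and $n\leq r$, then $H_{n,J}=0$. In the remaining case its degree is $-1-\mu_r(n-1)$ for the Carlitz lattice. The proof is in \S\ref{pfdegree}.

\subsubsection{The order of vanishing at infinity}
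Put $u=1/e(z)$. The terms of \eqref{id2} may be unbounded as $u\to0$, although their sum tends to zero for generic maps. Pellarin \cite{PEL} found the order of vanishing of $\psi_{n,s}$ for $n=1$, and in some cases with $\ell(n)<q$. He records the general case as open in the discussion following his Theorem C. For $s=0$ the problem asks for the order of $G_n$ at $X=0$, which was found by Gekeler \cite{Gek1,Gek2}.

Define a positive, strictly decreasing function $\kappa$ on $\ZZ$ by
\[\kappa(r):=1-\frac rq\quad(r\leq0),\qquad \kappa\big(d(q-1)+l\big):=q^{-d}\Big(1-\frac lq\Big)\quad(d\geq0,\ 0\leq l\leq q-2).\]

\begin{Theorem}\label{order}
Let $\chi_1,\dots,\chi_s$ be generic and let $n\geq1$. There are $c\in\TT_s\setminus\{0\}$, $v\in\ZZ[1/q]$ and $\epsilon>0$ such that $\Psi_n(z)=c\,u^v+O(|u|^{v+\epsilon})$ as $u\to0$.
\begin{enumerate}
\item If $s\geq\ell(n-1)$, then $v=\kappa(s-\ell(n-1))$.
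\item If $s\leq\ell(n-1)$, then $v$ is the least order at $X=0$ of the $G_{n-m}$, where $m<n$ runs over the sums of $s$ powers of $q$. We have $v\geq1+\mu_s(n-1)$, with equality if $\Lambda=\pitilde A$.
\end{enumerate}
In particular, for all $n$, $s$ and $q$, the order of $\psi_{n,s}$ in $1/e_C$ is
\[v_{n,s}=\begin{cases}\kappa(s-\ell(n-1))&\text{if }s\geq\ell(n-1),\\ 1+\mu_s(n-1)&\text{if }s\leq\ell(n-1).\end{cases}\]
\end{Theorem}

For example, if $q=p$ and $\ell(n-1)-s=d(p-1)+l$ with $d\geq0$ and $0\leq l\leq p-2$, then $v_{n,s}=(l+1)p^d$. If $q=4$ and $n=22$, the orders for $s=0,1,\dots,7$ are $16,6,2,1,\frac34,\frac12,\frac14,\frac3{16}$.

Theorem \ref{order} is proved in \S\ref{pforder}. The only deep external input is Sheats' theorem on power sums, which is needed for the equalities involving $\mu_r$. In \S\ref{roots} we give two applications to evaluation at roots of unity.

\section{Interpolation of linear maps}

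For $j\in\ZZ$ and a moderate map $\chi$, put
\[F_\chi^{(j)}(z):=e(z)^{q^j}\sum_{\lambda\in\Lambda}\frac{\chi(\lambda)}{(z-\lambda)^{q^j}},\qquad L_j(\chi):=\sideset{}{'}\sum_{\lambda\in\Lambda}\frac{\chi(\lambda)}{\lambda^{q^j}}.\]
Thus $F^{(0)}_\chi=F_\chi$, and $L_j=\beta_j$ for $j<0$. Equation \eqref{step} below is the one underlying Poonen's duality \cite{POO}.

\begin{Lemma}\label{finite}
Let $\Lambda$ be finite. Then $F^{(j)}_\chi$ is an $\FF_q$-linear polynomial in $z^{q^j}$, of degree at most $q^{j-1}|\Lambda|$ in $z$, which agrees with $\chi$ on $\Lambda$. Moreover,
\begin{equation}\label{step}
F_\chi^{(j+1)}-F_\chi^{(j)}=L_j(\chi)\,e^{q^j}.
\end{equation}
\end{Lemma}

\begin{proof}
The assertions are $\mathcal B$-linear in $\chi$, so we may take for $\chi$ a non-zero linear form $\Lambda\to\FF_q$. Then $F^{(j)}_\chi=F_\chi^{q^j}$ and $L_j=L_0^{q^j}$, which reduces us to $j=0$. As $e'=1$, the polynomial $F_\chi$ is the Lagrange interpolant of $\chi$. It therefore equals $e_W(z)/e_W(\lambda_1)$, where $W=\ker\chi$ and $\chi(\lambda_1)=1$, and it has degree $|\Lambda|/q$. The polynomial $F_\chi^q-F_\chi$ has degree $|\Lambda|$ and vanishes on $\Lambda$. So it is a constant multiple of $e$, and the constant is $-F_\chi'(0)=L_0(\chi)$.
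\end{proof}

\begin{Lemma}\label{limit}
For any lattice and any moderate $\chi$, the sums defining $L_j(\chi)$ and $F_\chi^{(j)}(z)$, $z\notin\Lambda$, converge, and \eqref{step} holds. The function $F_\chi$ is entire and $\FF_q$-linear, and it agrees with $\chi$ on $\Lambda$. The quantities $e(z)$, $\alpha_j$, $F_\chi^{(j)}(z)$ and $\beta_j(\chi)$ are the limits of their analogues for $\Lambda_\rho$.
\end{Lemma}

\begin{proof}
We may assume $\Lambda$ infinite. Suppose $\|\chi(\lambda)\|=O(|\lambda|^c)$, and choose a finite subspace $W\subset\Lambda$ with $q^j|W|>c$. For large $\rho$ the set $\Lambda_\rho$ is a union of cosets of $W$, and
\[\sum_{w\in W}\frac{\chi(\lambda+w)}{(z-\lambda-w)^{q^j}}=\frac{\chi(\lambda)+F^{(j)}_{\chi|W}(z-\lambda)}{e_W(z-\lambda)^{q^j}}.\]
By Lemma \ref{finite}, this tends to zero as $|\lambda|\to\infty$, uniformly for bounded $z$. Convergence follows, including that of $L_j(\chi)$ on taking $z=0$.

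Since $e_{\Lambda_\rho}\to e$ uniformly on bounded sets, the polynomials $F_{\chi|\Lambda_\rho}$ also converge uniformly on bounded sets. Their limit is entire and their coefficients converge. The remaining assertions pass to the limit.
\end{proof}

\begin{Lemma}\label{indep}
If $\chi_1,\dots,\chi_s$ are generic and $J\subseteq\Sigma$, then the $\beta_\bj$, $\bj\in\ZZ^J$, are linearly independent over $\CC_\infty$.
\end{Lemma}

\begin{proof}
We may discard the non-zero factors. As the variables $t_i$ are distinct, it suffices to treat one map $\chi=\sum_m\xi_mt^m$ with $\xi_m:\Lambda\to\FF_q$. Since $\chi$ has infinite image, the $\xi_m$ span an infinite space $\Xi$.

For $\xi\in\Xi$, equation \eqref{step} reads $F_\xi^q-F_\xi=L_0(\xi)e$. Hence, as a power series,
\[F_\xi=-\sum_{j\geq0}\big(L_0(\xi)\,e\big)^{q^j}.\]
This shows that $\xi\mapsto L_0(\xi)$ is injective. It also shows that, for $j\geq0$, the element $\beta_j(\chi)+L_j(\chi)$ lies in the $\CC_\infty$-span of $L_0(\chi),\dots,L_{j-1}(\chi)$.

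So it is enough to prove that the $L_j(\chi)$, $j\in\ZZ$, are independent. A finite relation $\sum_jc_jL_j(\chi)=0$ makes every $L_0(\xi)$, $\xi\in\Xi$, a root of $\sum_jc_jx^{q^j}$. These roots are infinite in number, so all the $c_j$ vanish.
\end{proof}

\section{The functions $\Psi_n$ and the proof of Theorem \ref{main}}

We prepare the proof with a lemma on digits and a computation of partial fractions.

\begin{Lemma}\label{digits}
Let $r\geq0$ and $k\geq1$ be integers, and let $\bj$ run over $\ZZ_{<0}^r$.
\begin{enumerate}
\item If $\bj^-<k$, then $k-\bj^-\geq\kappa(r-q(k-1))\geq q^{-r}$. The first inequality is an equality for some $\bj$, and every such $\bj$ has all its entries $\geq-r$.
\item The equation $\bj^-=k$ is solvable if and only if $r\geq qk$ and $r\equiv k\pmod{q-1}$. Every solution has all its entries $\geq-r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The second inequality follows from $\kappa(r)\geq q^{-r}$. Put $r'=r-q(k-1)$. If $r'\leq0$, the first inequality says that $\bj^-\leq r/q$, and equality means that all entries are $-1$.

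Let $r'>0$. As $\kappa(r')<1$, we may assume $\bj^->k-1$. Add the terms $q^{j_i}$ in decreasing order. Each partial sum is a multiple of the next term, and so is $k-1$. Hence some partial sum equals $k-1$, and it uses at least $q(k-1)$ terms. The other terms add up to a number in $[0,1)$ with digit sum at most $r'$. The largest such number is $1-\kappa(r')$. Equality holds exactly when $q(k-1)$ terms equal $1/q$ and the other $r'$ form the base $q$ expansion of $1-\kappa(r')$.

(2) The conditions are clearly necessary. For sufficiency, start from $qk$ terms $1/q$ and repeatedly split one term into $q$ equal terms. Finally, deleting an entry $j_i$ from a solution and applying (1) gives $q^{j_i}\geq q^{-r}$.
\end{proof}

Fix $\nu=2s+1$. Summing \eqref{step}, we obtain
\begin{equation}\label{expand}
F_{\chi_i}=\sum_{j=-\nu}^{-1}\gamma_{i,j}\,e^{q^j},\qquad
\gamma_{i,j}:=\begin{cases}\beta_j(\chi_i)&\text{if }j>-\nu,\\ F_{\chi_i}^{(1-\nu)}\big/e^{q^{-\nu}}&\text{if }j=-\nu.\end{cases}
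\end{equation}
Only $\gamma_{i,-\nu}$ depends on $z$. Let $E=\{-\nu,\dots,-1\}$, and put $\gamma_\bj=\prod_{i\in J}\gamma_{i,j_i}$ for $\bj\in E^J$.

\begin{Proposition}\label{key}
Let $\Lambda$ be finite, $J\subseteq\Sigma$ and $k\geq1$. Let $Q_{J,k}$ be the polynomial part of the rational function $F^J/e^k$. Then
\[\frac{F^J}{e^k}-Q_{J,k}=\sum_{\bj\in E^J,\ \bj^-<k}\gamma_\bj\,e^{\bj^--k},\qquad Q_{J,k}(0)=\sum_{\bj\in\ZZ_{<0}^J,\ \bj^-=k}\beta_\bj.\]
\end{Proposition}

\begin{proof}
We work with rational functions of $z^{q^{-\nu}}$. By \eqref{expand},
\[F^J/e^k=\sum_{\bj\in E^J}\gamma_\bj\,e^{\bj^--k}.\]
Lemma \ref{finite} shows that each $\gamma_{i,j}$ has degree at most $0$. So the terms with $\bj^-<k$ have negative degree.

Suppose $\bj^-\geq k$, and let $\bi$ be obtained from $\bj$ by deleting the entries equal to $-\nu$. Then $\bi^-\geq k$, for otherwise Lemma \ref{digits}(1) would give $\bj^-\leq k-q^{-s}+sq^{-\nu}<k$. Therefore
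\[\gamma_\bj\,e^{\bj^--k}=\beta_\bi\,e^{\bi^--k}\prod_{i:\,j_i=-\nu}F^{(1-\nu)}_{\chi_i}\]
is a polynomial in $z^{q^{-\nu}}$. It vanishes at $0$ unless $\bi=\bj$ and $\bj^-=k$.

The decomposition of a rational function into a polynomial and a part of negative degree is unique. Both formulas follow, since all solutions of $\bj^-=k$ in $\ZZ^J_{<0}$ have entries greater than $-\nu$ by Lemma \ref{digits}(2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
First let $\Lambda$ be finite, and put $X=e(z)$. For $n=1$ and $J=\emptyset$, identity \eqref{id1} is $\sum_\lambda(z-\lambda)^{-1}=1/X$.

Let $J\neq\emptyset$. The polynomial $e(w)-X$ has derivative $1$ and roots $z-\lambda$. Expanding its inverse at $w=\infty$ as $\sum_{k\geq1}X^{k-1}e(w)^{-k}$, we get the partial fraction decomposition
\begin{equation}\label{partial}
\frac{F^J(w)}{e(w)-X}=\sum_{k\geq1}X^{k-1}Q_{J,k}(w)+\sum_{\lambda\in\Lambda}\frac{F^J(z-\lambda)}{w-(z-\lambda)}.
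\end{equation}
The left side vanishes at $w=0$. Proposition \ref{key} now gives \eqref{id1} for $n=1$.

Next write $F_{\chi_i}(z-\lambda)=F_{\chi_i}(y)+F_{\chi_i}(z-y-\lambda)$. The case $n=1$ yields
\begin{equation}\label{gen}
\sum_{\lambda\in\Lambda}\frac{F^J(z-\lambda)}{z-\lambda-y}=\sum_{I\subseteq J}F^I(y)\,H_{1,J\setminus I}(X-e(y)).
\end{equation}
By \eqref{defH}, the coefficient of $y^{n-1}$ on the right is $H_{n,J}(X)$. This proves \eqref{id1}. Substituting $\chi_i(\lambda)=F_{\chi_i}(z)-F_{\chi_i}(z-\lambda)$ in $\Psi_n$ proves \eqref{id2}.

For infinite $\Lambda$, apply \eqref{id2} to $\Lambda_\rho$. Its right side is a fixed polynomial in $e(z)^{\pm1}$, the $F_{\chi_i}(z)$, and finitely many $\alpha_j$ and $\beta_j(\chi_i)$. By Lemma \ref{limit}, the sum $\Psi_n$ converges and satisfies \eqref{id2}. Finally, the left side of \eqref{id1} equals
\[\sum_{I\subseteq J}(-1)^{|I|}F^{J\setminus I}(z)\sum_{\lambda\in\Lambda}\frac{\prod_{i\in I}\chi_i(\lambda)}{(z-\lambda)^n}.\]
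So it too is the limit of its analogues for $\Lambda_\rho$, and \eqref{id1} follows. \qed

\section{Anderson generating functions}\label{AGF}

\subsection{Proof of Theorem \ref{drinfeld}}
Let $V=\ker\phi_b$, so that $e_V=\phi_b/b$. Put $Y=e(z/b)$ and $X=e(z)=\phi_b(Y)$. The map $\lambda\mapsto e(\lambda/b)$ identifies $\Lambda/b\Lambda$ with $V$. On the class corresponding to $w\in V$, the map $\chi_i$ has the value $\phi_{a_i}(w)$, and the sum of the $(z-\lambda)^{-1}$ is $1/(b(Y-w))$. Hence
\[F^{(j)}_{\chi_i}(z)=F^{(j)}_{\phi_{a_i}|V}(Y)\qquad(j\in\ZZ).\]
As $\deg\phi_{a_i}<|V|$, Lagrange interpolation gives $F_{\chi_i}(z)=\phi_{a_i}(Y)=e(a_iz/b)$. By \eqref{step}, for every $m\geq1$,
\[\phi_{a_i}(Y)-\sum_{j=-m}^{-1}\beta_j(\chi_i)\,\phi_b(Y)^{q^j}=F^{(-m)}_{\phi_{a_i}|V}(Y).\]
The right side has degree at most $q^{-m-1}|V|$. Letting $m\to\infty$ gives the formula for $\phi_{a_i}\phi_b^{-1}$.

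Let $J\neq\emptyset$ and $P=\prod_{i\in J}\phi_{a_i}(w)$. Grouping \eqref{id1} by classes modulo $b\Lambda$ gives
\[H_{1,J}(X)=\frac1b\sum_{\phi_b(w)=X}\frac{P(w)}w.\]
As in \eqref{partial}, this is the value at $w=0$ of the quotient of $P(w)$ by $\phi_b(w)-X$. The division takes place in $R[X][w]$, so $H_{1,J}\in R[X]$. The last assertion follows from \eqref{gen}, since $a_i/b$ and the $\alpha_j$ lie in the fraction field of $R$. \qed

\subsection{The Carlitz case}
Here $\chi_i(\lambda)=\sum_{m\geq0}\exp_C(\lambda/\theta^{m+1})t_i^m$. Apply Theorem \ref{drinfeld} to each coefficient. We obtain $F_{\chi_i}(\pitilde z)=f_{t_i}(z)$, whose Taylor expansion gives \eqref{carlitzbeta} for $j\geq0$. We also obtain
\[(\tau+\theta-t_i)\sum_{j<0}\beta_j(\chi_i)\tau^j=1.\]
This says that $\beta_{-1}=1$ and $\tau(\beta_{j-1})=(t_i-\theta)\beta_j$ for $j<0$, which is the rest of \eqref{carlitzbeta}.

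\section{Goss polynomials and the proofs of Theorems \ref{degree} and \ref{order}}

An integer $N\geq0$ is a sum of exactly $r$ powers of $q$ if and only if $\ell(N)\leq r\leq N$ and $r\equiv N\pmod{q-1}$. We call a sum \emph{carry-free} if it has no carry in base $p$. Let $\sigma_k(x)$ be the sum of the base $p$ digits of $x$ in the positions congruent to $k$ modulo $h$. Then
\[\ell_i(x):=\ell(p^ix)=\sum_{k=0}^{h-1}\sigma_k(x)\,p^{(k+i)\bmod h}.\]
Each $\ell_i$ is subadditive, and is additive on carry-free sums. Also $\ell_h=\ell_0$ and
\begin{equation}\label{cyc}
p\,\ell_i(x)-\ell_{i+1}(x)=(q-1)\,\sigma_{h-1-i}(x)\qquad(0\leq i<h).
\end{equation}

\subsection{Coefficients of powers of the exponential}

\begin{Lemma}\label{necessary}
For any lattice, if $C(N-m,M)\neq0$ and $m$ is a sum of $r$ powers of $q$, then $(M,r,N)$ satisfies \eqref{adm}.
\end{Lemma}

\begin{proof}
By Lucas' theorem there is a carry-free sum $M=\sum_aM_a$ with $N-m=\sum_aM_aq^a$. The congruence follows, and $\ell_i(N)\leq\sum_a\ell_i(M_a)+p^ir=\ell_i(M)+p^ir$.
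\end{proof}

We use the following known results on $S_d(j):=\sum_{a\in A^+(d)}a^j$, for $d,j\geq1$. Let $U_d(j)$ be the set of carry-free decompositions $j=x_0+\dots+x_d$ in which $x_0,\dots,x_{d-1}$ are positive multiples of $q-1$ and $x_d\geq0$.
\begin{itemize}
\item (Sheats \cite{SHE}.) We have $S_d(j)\neq0$ if and only if $U_d(j)\neq\emptyset$. In that case $\deg S_d(j)$ is the maximum of $\sum_iix_i$ on $U_d(j)$.
\item (Sheats, B\"ockle \cite[Theorem 1.2(a)]{BOE}.) We have $S_d(j)\neq0$ if and only if $\ell_i(j)\geq d(q-1)$ for all $i$.
\end{itemize}
The next lemma computes the order of the Goss polynomials of $A$ at zero. This problem was solved by Gekeler \cite{Gek2}, also by means of Sheats' theorem. We include a proof of the form that we need.

\begin{Lemma}\label{gekeler}
If $\Lambda=A$ and $M=\mu_0(N)$, then $C(N,M)\neq0$.
\end{Lemma}

\begin{proof}
We may assume $N\geq1$. Let $e_d$ and $C_d$ refer to the lattice $A(d)$, so that $C_d(N,M)\to C(N,M)$. The leading coefficient $\eta_d$ of $e_d$ satisfies $|\eta_d|=q^{-w_d}$, where $w_d=\sum_{i<d}i(q-1)q^i$. Put $T_d(j)=\sum_{a\in A(d)}a^j$. Expanding $\sum_{a\in A(d)}(z-a)^{-N-1}$ at infinity and using Lemma \ref{necessary}, we get
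\[\sum_{j\geq0}\binom{N+j}{N}T_d(j)\,z^{-N-1-j}=\sum_{M'\geq M}C_d(N,M')\,e_d(z)^{-M'-1}.\]

Fix $d_0$ with $q^{d_0}>N$. For $d\geq d_0$ put $j_d=Mq^d+(q^d-1-N)$. This is a positive multiple of $q-1$, and $\binom{N+j_d}N=\pm1$ in $\FF_p$. Compare the coefficients of $z^{-(M+1)q^d}$ in the identities for $A(d)$ and for $A(d+1)$. We find
\[T_d(j_d)=\pm C_d(N,M)\,\eta_d^{-M-1},\qquad T_{d+1}(j_d)=0.\]
Since $T_{d+1}(j_d)=T_d(j_d)-S_d(j_d)$, it follows that $T_d(j_d)=S_d(j_d)$. This is non-zero, because $\ell_i(j_d)=\ell_i(M)+d(q-1)-\ell_i(N)\geq d(q-1)$.

It remains to bound $|C_d(N,M)|$ from below. As $T_{d_0}(j_{d_0})\neq0$, its multinomial expansion provides a carry-free decomposition $j_{d_0}=x_0+\dots+x_{d_0-1}$ into positive multiples of $q-1$. For $i\geq d_0$ put $x_i=j_{i+1}-j_i=(M+1)(q-1)q^i$.

The base $p$ digits of $M$ are non-increasing along each class of positions modulo $h$. Otherwise, exchanging two of them would give a smaller solution of \eqref{adm}. So each digit of $M$ is at most the corresponding digit of $qM+q-1$. Since $j_{i+1}=(qM+q-1)q^i+(q^i-1-N)$, the sum $j_i+x_i$ is carry-free.

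Thus $(x_0,\dots,x_{d-1},0)\in U_d(j_d)$, and $\deg S_d(j_d)\geq(M+1)(w_d-w_{d_0})$. Therefore $|C_d(N,M)|\geq q^{-(M+1)w_{d_0}}$ for all $d\geq d_0$, and the limit is non-zero.
\end{proof}

\begin{Lemma}\label{descent}
Suppose that $(M,r,N)$ satisfies \eqref{adm}, with $r,N\geq1$. Then there is a power $q^a\leq N$ such that $(M,r-1,N-q^a)$ satisfies \eqref{adm} and $\ell(N-q^a)=\ell(N)-1$.
\end{Lemma}

\begin{proof}
The integers $\Delta_i=\ell_i(M)+r\ell_i(1)-\ell_i(N)$, $0\leq i\leq h$, are non-negative multiples of $q-1$. Let $k\geq0$ be least with $\sigma_k(N)>0$, and choose $a$ such that the base $p$ digit of $N$ at $p^kq^a$ is non-zero. Then $\ell(N-q^a)=\ell(N)-1$, and $N-q^a=(N-p^kq^a)+(p^k-1)q^a$ is carry-free. For $0\leq i<h$, passing to the new triple therefore lowers $\Delta_i$ by
\[\ell_i(1)+\ell_i(p^k-1)-\ell_i(p^k)=\begin{cases}0&\text{if }i<h-k,\\ q-1&\text{if }i\geq h-k.\end{cases}\]
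So we need $\Delta_i>0$ for $h-k\leq i<h$. In this range $\sigma_{h-1-i}(N)=0$, and \eqref{cyc} gives
\[p\Delta_i-\Delta_{i+1}=(q-1)\big(\sigma_{h-1-i}(M)+r\,\sigma_{h-1-i}(1)\big).\]
This is non-negative, and it is positive for $i=h-1$. Descending induction on $i$ finishes the proof.
\end{proof}

\begin{Proposition}\label{mu}
Let $0\leq r\leq N$. Let $M$ be least such that $C(N-m,M)\neq0$ for some sum $m$ of $r$ powers of $q$. Then $M\geq\mu_r(N)$, with equality if $\Lambda=\pitilde A$.
\end{Proposition}

\begin{proof}
The inequality is Lemma \ref{necessary}. Let $\Lambda=\pitilde A$ and $\mu=\mu_r(N)$. Rescaling a lattice does not affect which coefficients $C(\cdot,\cdot)$ vanish.

If $r\leq\ell(N)$, apply Lemma \ref{descent} $r$ times. We obtain a sum $m$ of $r$ powers of $q$ with $\mu_0(N-m)\leq\mu$. Lemma \ref{gekeler} then gives $M\leq\mu$.

If $r>\ell(N)$, the inequalities in \eqref{adm} hold automatically, so $\mu$ is the least non-negative residue of $N-r$ modulo $q-1$. Then $N$ is a sum of $r+\mu$ powers of $q$. As $r+\mu>\ell(N)$, some power $q^a$ is used at least $q$ times. Removing $\mu$ copies of it leaves a sum $m$ of $r$ powers. Since $\mu<q$, we have $C(N-m,\mu)=C(\mu q^a,\mu)=\alpha_a^\mu\neq0$.
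\end{proof}

\subsection{Proof of Theorem \ref{degree}}\label{pfdegree}
Put $N=n-1$. By Lemma \ref{indep}, a monomial occurs in $H_{n,J}$ if and only if it occurs in one of the summands of \eqref{defH}.

(1) Suppose that $X^m$, $m\geq0$, occurs in the summand of index $\bj$. Put $k=\bj^-$ and $M=k-1-m$. Then $M\geq0$ and $C(N-\bj^+,M)\neq0$. Let $\bj$ have $r_-$ negative and $r_+$ non-negative entries. Lemma \ref{digits}(2) gives $r_-\geq qk$ and $r_-\equiv k\pmod{q-1}$. Also $N$ is a sum of $r_++M$ powers of $q$. Hence
\[r\geq q(m+1+M)+\ell(N)-M\geq q(m+1)+\ell(N),\]
and $r\equiv k+N-M=m+n\pmod{q-1}$.

Conversely, assume the two conditions. Choose $\ell(N)$ non-negative entries with $\bj^+=N$. By Lemma \ref{digits}(2), we can choose the other $r-\ell(N)$ entries negative, with $\bj^-=m+1$. This summand is $\beta_\bj X^m$.

(2) Negative powers come only from the $\bj$ with no negative entry. Their summands are $\beta_\bj G_{n-\bj^+}(1/X)$ if $\bj^+<n$, and zero otherwise. The least value of $\bj^+$ is $r$.

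(3) This follows from (2) and Proposition \ref{mu}. \qed

\subsection{Proof of Theorem \ref{order}}\label{pforder}
We may assume $\chi_i(\Lambda)\subseteq\FF_q[t_i]$. Put $N=n-1$ and
\begin{equation}\label{aJM}
a_{J,M}:=[y^N]\,F^J(y)e(y)^M=\sum_{\bi\in\ZZ^J_{\geq0}}\beta_\bi\,C(N-\bi^+,M).
\end{equation}
We first show that
\begin{equation}\label{asym}
\Psi_n=\sum_{J\subseteq\Sigma}\sum_{M=0}^N(-1)^{|J|}a_{J,M}\sum_{\substack{\bj\in E^{\Sigma\setminus J}\\ \bj^-<M+1}}\gamma_\bj\,u^{M+1-\bj^-}.
\end{equation}
By Lemma \ref{limit}, it suffices to prove this for arbitrary linear maps on a finite lattice. There $\Psi_1$ is the part of negative degree of $F^\Sigma/e$. The operator $P\mapsto[y^N]P(z-y)$ preserves polynomials and functions of negative degree, and it sends $\Psi_1$ to $\Psi_n$. By additivity of $e$ and the $F_{\chi_i}$, it sends $F^\Sigma/e$ to
\[\sum_{J,M}(-1)^{|J|}a_{J,M}\,F^{\Sigma\setminus J}/e^{M+1}.\]
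Proposition \ref{key} now gives \eqref{asym}.

Next we bound the $\gamma_\bj$. We have $F^{(j)}_{\chi_i}(z)=\tau^j(F_{\chi_i}(z))$, so \eqref{step} with $j=-1$ gives
\[\|F_{\chi_i}(z)\|\leq\max\{1,\|\beta_{-1}(\chi_i)\|\,|u|^{-1/q}\}.\]
Hence $\gamma_{i,-\nu}$, and so every $\gamma_\bj$, is bounded for $|u|\leq1$.

Let $\delta$ be the minimum of $|J|+qM$ over the pairs with $a_{J,M}\neq0$. Such pairs exist, as $a_{\emptyset,N}=1$. Put $v=\kappa(s-\delta)$. By Lemma \ref{digits}(1), the exponents in the finite sum \eqref{asym} satisfy
\[M+1-\bj^-\geq\kappa(s-|J|-qM)\geq v\qquad\text{whenever }a_{J,M}\neq0.\]
The value $v$ is attained, and $\gamma_\bj=\beta_\bj$ whenever it is. These terms add up to $c\,u^v$ with $c\in\TT_s$, and the others are $O(|u|^{v+\epsilon})$.

By \eqref{aJM}, $c$ is a linear combination of products $\beta_\bi\beta_\bj$ whose coefficients are not all zero. The tuple $(\bi,\bj)\in\ZZ^\Sigma$ determines both $J$ and $M=v-1+\bj^-$, so no tuple occurs twice. Lemma \ref{indep} gives $c\neq0$.

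It remains to compute $\delta$. By Lemma \ref{indep}, we have $a_{J,M}\neq0$ if and only if $C(N-m,M)\neq0$ for some sum $m$ of $|J|$ powers of $q$. This forces $|J|+M\geq\ell(N)$, so $\delta\geq\ell(N)$. If $s\geq\ell(N)$, we may take $|J|=\ell(N)$ and $M=0$. Then $\delta=\ell(N)$, which proves (1).

Let $s\leq\ell(N)$, and suppose that $a_{J,M}\neq0$ with $J\neq\Sigma$. Then $M\geq1$. Writing $e^M=e\cdot e^{M-1}$, we see that $C(N-m-q^a,M-1)\neq0$ for some $a$. So $a_{J\cup\{i\},M-1}\neq0$ for $i\notin J$, and this pair has a smaller value of $|J|+qM$. The minimum therefore has $J=\Sigma$. Thus $v=\kappa(-qM)=M+1$ for the least $M$ with $a_{\Sigma,M}\neq0$. With Proposition \ref{mu}, this proves (2). \qed

\section{Evaluations at roots of unity}\label{roots}

We return to the Carlitz case. Let $\zeta_1,\dots,\zeta_s\in\overline{\FF}_q$, let $\mfrak$ be the product of their minimal polynomials, and let $\ev_\mfrak$ be the evaluation $t_i\mapsto\zeta_i$. Grouping terms modulo $\mfrak$ shows that $\ev_\mfrak(\psi_{n,s})$ is a rational function of $u_\mfrak:=1/(\mfrak\, e_C(z/\mfrak))$. Its order at $u_\mfrak=0$ was found in \cite[Theorem 5]{PP} for $n=s=1$.

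\begin{Corollary}
The order of $\ev_\mfrak(\psi_{n,s})$ at $u_\mfrak=0$ is at least $|\mfrak|\,v_{n,s}$. Equality holds exactly when $(\zeta_1,\dots,\zeta_s)$ is not a zero of a certain non-zero polynomial depending only on $q$, $n$ and $s$. For $n=1$ we may take the polynomial
\[\sum_{a\in A^+(d)}a(t_1)\cdots a(t_s),\qquad d=\lfloor s/(q-1)\rfloor.\]
\end{Corollary}

\begin{proof}
The function $1/e_C(z)$ has order $|\mfrak|$ in $u_\mfrak$, and $\ev_\mfrak$ does not increase norms. So Theorem \ref{order} gives the bound, with equality if and only if $\ev_\mfrak(c)\neq0$. By \eqref{carlitzbeta}, $c$ is a polynomial divided by a product of factors $\theta^{q^j}-t_i$.

Let $n=1$, and let $P_k(t)=\prod_{m=1}^k(t-\theta^{q^{-m}})$. The equality case of Lemma \ref{digits}(1) gives $c=\sum\prod_iP_{k_i}(t_i)$. The sum runs over the tuples in which each of $0,\dots,d-1$ occurs $q-1$ times and all other entries equal $d$.

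This sum is unchanged if we add to $P_k$ a multiple of $P_{k'}$ with $k'<k$. Indeed, a term in which $m$ factors $P_k$ have become $P_{k'}$, with $1\leq m\leq q-1$, arises $\binom{q-1+m}m\equiv0\pmod p$ times. We may therefore replace each $P_k$ by $t^k$. Summing over the coefficients of $a$ shows that the stated polynomial is $(-1)^dc$.
\end{proof}

For $n=1$, equality always holds if $s<q$. It also holds if $q=2$ and $\mfrak$ is square-free, since the polynomial is then a Vandermonde determinant. For $s=q>2$ the polynomial is $-(t_1+\dots+t_q)$, so equality fails for $\mfrak=\theta^q-\theta$.

\subsection{Questions in closing}
Let $\mathcal R_s$ be the $\TT_s$-algebra generated by $e_C^{\pm1}$ and $f_{t_1},\dots,f_{t_s}$. Every evaluation of an element of $\mathcal R_s$ is rational in $u_\mfrak$ \cite[\S5.2]{PP}. Let $\mathcal R_s^0$ consist of the elements all of whose evaluations are regular at $u_\mfrak=0$. Pellarin and Perkins asked for generators of $\mathcal R_s^0$, and whether it is stable under $\tau$. Series of higher order answer both questions.

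\begin{Proposition}
The $\TT_s$-module $\mathcal R^0_s$ is spanned by $1$ and the series
\[\sum_{a\in A}\frac{a(t_1)^{k_1}\cdots a(t_s)^{k_s}}{(z-a)^n},\qquad n\geq1,\quad k_1,\dots,k_s\geq0.\]
In particular, it is stable under $\tau$.
\end{Proposition}

\begin{proof}
These series lie in $\mathcal R_s$, by Theorem \ref{main} applied with repeated maps. They tend to zero as $|e_C(z)|\to\infty$, so they lie in $\mathcal R^0_s$.

Let $g\in\mathcal R_s^0$. Since $f_{t_i}(a+y)=a(t_i)\omega(t_i)+f_{t_i}(y)$, the principal part of $g$ at $a\in A$ is a polynomial in $a(t_1),\dots,a(t_s)$ and $(z-a)^{-1}$ whose coefficients do not depend on $a$. After subtracting a linear combination of our series, we may assume that $g$ has no poles.

Each evaluation of $g$ is then a rational function of $e_C(z/\mfrak)$ with no pole, even at infinity, and so is constant. Thus $g(z)-g(z')\in\TT_s$ vanishes on $\overline{\FF}_q^{\,s}$ for all $z,z'$. An element of $\TT_s$ of norm one cannot do so, as its reduction is a non-zero polynomial. Hence $g$ is constant. Finally, $\tau$ acts on the series by replacing $n$ with $qn$.
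\end{proof}

One point remains open. Theorem \ref{degree} reduces the intermediate negative powers in $H_{n,J}$ to the supports of the Goss polynomials, but we have not determined those supports. A positive answer to the following question would do so for the Carlitz lattice.

\begin{Question}
Let $\Lambda=A$. Is $C(N,M)$ non-zero whenever there is a carry-free sum $M=\sum_aM_a$ with $N=\sum_aM_aq^a$?
\end{Question}

\end{document}
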